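\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\extd}{{\rm d}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddd}{{\partial\!\!\!/}}
\newcommand{\proof}{\noindent{\bf Proof\ }}
\newcommand{\eproof}{$\quad\diamond$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\begin{center}
{\LARGE $(\Z_2)^n$ Lattice as a Connes-Lott Model\\[4pt] with Vacua of Every Finite Homotopy Type}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} Majid and Sch\"ucker found that the flat connections of the Connes-Lott model on $\Z_2\times\Z_2$ form an arc modulo gauge equivalence. We treat $(\Z_2)^n$ for all $n$, with gauge group $U(N)$. The noncommutative de Rham cohomology is that of an $(n-1)$-torus. The moduli space of flat connections, which is also the space of Higgs vacua, is connected only for $n\le 3$ and becomes universal as $n$ grows. For every $N$, each connected simplicial complex with $s$ simplices is homotopy equivalent to one of its components once $n\ge\log_2 s+O(\log\log s)$. The leading term is optimal. Each fixed homotopy type occurs $(\Theta(n))^{N2^{n-1}}$ times, and the total number of components has the same form.
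\end{quote}

\section{Introduction}

In the scheme of Connes and Lott \cite{CL} the Higgs field is a gauge field on a finite internal space, and its potential comes from the Yang-Mills action of that space. In \cite{MS} Majid and Sch\"ucker took the internal space to be $\Z_2\times\Z_2$ with its lattice Dirac operator. They determined Connes' exterior algebra and its cohomology, and showed that the moduli space of flat $U(1)$ connections is a quarter circle. They also expected this example to be typical of $(\Z_2)^n$.

Several later results bear on higher $n$. For the smaller exterior algebra of Woronowicz \cite{Wor}, Majid studied the cohomology of $(\Z_2)^n$ in \cite{Ma1} and its flat $U(1)$ connections in \cite[Section 5.3]{Ma2}. More recently Sch\"afer \cite{Sch} classified the irreducible representations of the `hypercube $C^*$-algebras' by weighted subcubes, which in effect identifies the points of our moduli spaces. In combinatorics, partitions of a cube into subcubes are counted in \cite{ABP}, and Klivans and Saldanha \cite{KS} found that the perfect matchings of the 4-cube fall into nine classes under flips. The cubical complexes formed by flips have contractible components in the planar case \cite{Ehr,Joj} and aspherical ones in the general setting of \cite{AG}. To our knowledge the possible homotopy types of the moduli spaces themselves have not been determined.

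In this paper we show that there is no restriction on them. Every connected simplicial complex with $s$ simplices occurs, up to homotopy, as a component of the moduli space of flat $U(N)$ connections on $(\Z_2)^n$. This holds for each $N\ge1$ and all $n\ge \log_2s+O(\log\log s)$, and the term $\log_2 s$ cannot be improved. Universality is known for local singularities of moduli of flat connections, where one varies the underlying 3-manifold \cite{KM}. Here it is global, and it holds for one fixed sequence of lattices and Dirac operators, already with gauge group $U(1)$.

In Section~2 we compute the exterior algebra and cohomology for all $n$, and describe flat connections as tilings by weighted subcubes. In Section~3 we show how to glue spaces of tilings, and how to freeze the lattice around any chosen region at the cost of eight extra dimensions.

In Section~4 we realise a given complex by a network of squares and cubes. The idea of gates which compete for shared edges comes from the constraint logic of Hearn and Demaine \cite{HD}, applied to flips of perfect matchings in \cite{Bon}. Homotopy universality for systems of clauses is due to Schnider and Weber \cite{SW}, and our routing step uses random bit-fixing paths as in Valiant and Brebner \cite{VB}. What we need in addition is control of all the homotopy groups, inside a lattice of nearly the least possible size.

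Section~5 contains the main result, Theorem~\ref{main}, and Section~6 some comments on its scope.

\section{The $(\Z_2)^n$ lattice \`a la Connes-Lott}

Let $G=(\Z_2)^n$ have generators $x_1,\dots,x_n$, let $\CA$ be its algebra of complex functions and put $(R_if)(g)=f(g+x_i)$. Choose Hermitian matrices with $\{\gamma^i,\gamma^j\}=2\delta^{ij}$. The Dirac operator of \cite{MS} is
\[ \ddd=\sum_i(R_i-1)\otimes\gamma^i .\]
Connes represents universal forms by $\pi(a_0\extd a_1\cdots\extd a_p)=a_0[\ddd,a_1]\cdots[\ddd,a_p]$. His space $\Omega^p$ is the image of the universal $p$-forms modulo the `junk' $\pi(\extd\ker\pi_{p-1})$. Forms of different degrees are regarded as distinct even if they are the same operator.

\subsection{Exterior algebra and cohomology}

Put $e_i=R_i\otimes\gamma^i$ and $\theta=\sum_ie_i$. We write $e_I$ for the ordered product over $i\in I$, and $\tau$ for the identity operator regarded as a 2-form.

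\begin{propos}\label{calc}
There is no junk in any degree. The algebra $\Omega$ is generated over $\CA$ by the $e_i$ with relations
\[ e_if=(R_if)e_i,\qquad \{e_i,e_j\}=2\delta_{ij}\tau,\]
and $\Omega^p$ has $\CA$-basis $\{e_I\tau^k:\ |I|+2k=p\}$. The differential is the graded commutator with $\theta$. The cohomology ring is the exterior algebra on
\[ W=\Big\{\sum_ic_ie_i:\ c_i\in\C,\ \sum_ic_i=0\Big\},\]
so that $\dim H^p=\binom{n-1}{p}$.
\end{propos}
\proof Since $\ddd-\theta$ commutes with $\CA$, we may replace $\ddd$ by $\theta$ in the definition of $\pi$. As an operator $\theta^2=n$, so $\{\theta,[\theta,a]\}=[\theta^2,a]=0$. By the graded Leibniz rule,
\[ \pi(\extd\beta)=\theta\pi(\beta)-(-1)^p\pi(\beta)\theta\]
for every universal $p$-form $\beta$. Hence the junk vanishes and $\extd$ is as stated.

We have $[\theta,f]=\sum_i(R_if-f)e_i$, and $e_i=-\frac12\chi_i[\theta,\chi_i]$ for $\chi_i(g)=(-1)^{g_i}$. So $\Omega^p$ is spanned over $\CA$ by the words of length $p$ in the $e_i$. The stated relations hold and reduce these words to the $e_I\tau^k$. In a fixed degree the latter are independent over $\CA$, because different sets $I$ give different translations. There are therefore no further relations.

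For the cohomology, identify the span of the $e_I\tau^k$ with $\bigwedge(\C^n)[\tau]$. As in any Clifford algebra, for $v\in\C^n$ and $c$ of degree $p$,
\[ vc=v\wedge c+\tau\iota_vc,\qquad (-1)^pcv=v\wedge c-\tau\iota_vc .\]
The characters $\chi_J=\prod_{j\in J}\chi_j$ are a basis of $\CA$. With $u_J=\sum_{j\in J}e_j$ we have $\theta\chi_J=\chi_J(\theta-2u_J)$, whence
\[ \extd(\chi_Jc)=2\chi_J\big(-u_J\wedge c+\tau\,\iota_{\theta-u_J}c\big).\]
Thus $\Omega$ is a direct sum of complexes, one for each $J$. If $j\in J$ then $-\frac12\iota_{e_j}$ is a contracting homotopy. If $J$ is empty then $\extd=2\tau\iota_\theta$ kills $\bigwedge(W)[\tau]$ and sends $\theta\wedge c$ to $2n\tau c$ for $c\in\bigwedge(W)[\tau]$. What remains is $\bigwedge(W)$. Finally, the two products on $\bigwedge(W)$ differ by elements of $\tau\bigwedge(W)[\tau]$, which are exact. \eproof

For $n=2$ this recovers Propositions~3.1 and~3.2 of \cite{MS}. Junk-free Dirac operators on Abelian groups were also considered in \cite{DS}.

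\subsection{Gauge theory}

A $U(N)$ gauge field is a Hermitian element $\alpha\in\Omega^1\otimes M_N(\C)$. Following \cite{MS} we use the variable $\Phi=\alpha+\theta=\sum_i\Phi_ie_i$, on which $u:G\to U(N)$ acts by conjugation. The curvature is $F=\extd\alpha+\alpha^2=\Phi^2-n\tau$. The operators $X_i=\Phi_iR_i$ on $V=\bigoplus_{g\in G}V_g$, where $V_g=\C^N$, are Hermitian and map $V_g$ to $V_{g+x_i}$. By Proposition~\ref{calc}, $F=0$ means
\begin{equation}\label{flat}
[X_i,X_j]=0,\qquad \sum_iX_i^2=n .
\end{equation}
We write $\CM_{n,N}$ for the compact space of solutions modulo gauge transformations.

These solutions are the minima of the Yang-Mills action $\tr F^*F$. Up to a rescaling they are also the minima of the potential $a\,\tr\Phi^4-b\,\tr\Phi^2$, with $a,b>0$, which arises from the spectral action \cite{CC} in \cite[Section 5]{MS}. Indeed, that potential is $a\,\tr(\Phi^2-b/2a)^2$ plus a constant.

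Let $Q_n$ be the graph on $G$ in which $g$ and $g+x_i$ are joined by an edge of direction $i$. A {\em subcube} is a coset of the subgroup generated by some of the $x_i$. Let $\Delta$ be the simplex of $\lambda\in[0,1]^n$ with $\sum_i\lambda_i=1$. A {\em tile} is a subcube $C$ of positive dimension together with a {\em weight} $\lambda\in\Delta$ whose nonzero entries are exactly those in the directions of $C$. An {\em $N$-fold tiling} is a multiset of tiles covering each vertex $N$ times. It is determined by the multisets $\xi_g\in\Sym^N\Delta$ of weights of the tiles through each $g$, and we give the set of tilings the topology of $(\Sym^N\Delta)^G$.

The next lemma is essentially the classification of \cite{Sch} in the present language. We include a direct proof.

\begin{lemma}\label{tilings}
$\CM_{n,N}$ is homeomorphic to the space of $N$-fold tilings of $Q_n$.
\end{lemma}
\proof For a solution of (\ref{flat}), the operators $X_i^2/n$ are positive, commute, sum to 1 and preserve each $V_g$. Let $\xi_g$ be their joint spectrum on $V_g$. It is gauge invariant. It is also continuous in $\Phi$, since the traces of polynomials in these operators are continuous and separate the points of the compact space $\Sym^N\Delta$.

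The joint eigenspace $V^\lambda=\bigoplus_gV^\lambda_g$ is preserved by all $X_i$. On it $X_i=0$ if $\lambda_i=0$, and the remaining $X_i/\sqrt{n\lambda_i}$ are commuting unitary involutions. For each subcube $C$ in the directions $\{i:\lambda_i>0\}$, choose an orthonormal basis of $V_g^\lambda$ at one $g\in C$ and transport it over $C$ by these involutions. In the resulting gauge $\Phi$ is a direct sum of rank one fields, each supported on a tile and equal there to $\sum_i\sqrt{n\lambda_i}\,e_i$. So $\xi$ is a tiling and determines the gauge class. Conversely, such a direct sum over any $N$-fold tiling solves (\ref{flat}). We have a continuous bijection from a compact space to a Hausdorff space. \eproof

Moving the weight of a tile linearly to a vertex of its simplex breaks the tile into parallel edges. So every component of $\CM_{n,N}$ contains a tiling by edges. Such a tiling is specified by $N$ edges at each vertex of even parity, and therefore
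\begin{equation}\label{upper}
|\pi_0(\CM_{n,N})|\le n^{N2^{n-1}}.
\end{equation}

\section{Tiling methods for the same model}

For an induced subgraph $H$ of some $Q_k$, let $\CT(H)$ be the space of one-fold tilings of its vertices by tiles lying in $H$. Thus $\CT(Q_n)=\CM_{n,1}$. We record such a tiling by its edge weights $w$, where $w(\eps)=\lambda_i$ if $\eps$ is an edge of direction $i$ in a tile of weight $\lambda$, and $w(\eps)=0$ if $\eps$ lies in no tile. The edge weights at each vertex sum to 1, and an edge is itself a tile exactly when its weight is 1. In these coordinates $\CT(H)$ is a finite union of convex polytopes. If $w'$ is close to $w$, positive weights remain positive, so each tile of $w'$ is a union of tiles of $w$.

\subsection{The square and the cube}

The space $\CT(Q_2)$ is an interval $[0,1]$, the quarter circle of \cite{MS}. Two opposite edges are tiles exactly at $0$, and the other two exactly at $1$. In $Q_3$ we single out the three disjoint edges
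\[ P_1=\{001,101\},\qquad P_2=\{100,110\},\qquad P_3=\{010,011\},\]
which are permuted cyclically when the coordinates are.

\begin{lemma}\label{cube}
For $J\subset\{1,2,3\}$, the subspace of $\CT(Q_3)$ on which every $P_j$ with $j\in J$ is a tile is contractible if $|J|\le2$, and empty if $|J|=3$.
\end{lemma}
\proof The three edges leave the non-adjacent vertices $000$ and $111$, which cannot be tiled. Removing $P_2$ and $P_3$ leaves the path $000,001,101,111$, which has one tiling. Removing $P_2$ alone leaves two squares with a common edge, whose tilings form two intervals joined at an endpoint. The other cases with $J$ nonempty follow by symmetry.

It remains to contract $\CT(Q_3)$. A tiling with more than one tile avoids some direction. If there is a square tile this is its normal direction. Otherwise there are four edges, with an even number in each direction, so at most two directions occur. The tilings which avoid direction $i$ form a square $\Sigma_i=\CT(Q_2)\times\CT(Q_2)$. Hence $\CT(Q_3)$ is the union of the three $\Sigma_i$ and the triangle $\Delta$ of tilings with the same weight at every vertex. Each $\Sigma_i$ meets $\Delta$ in its diagonal, and two of them meet only in a vertex of $\Delta$. Collapsing each $\Sigma_i$ to its diagonal retracts the whole space to $\Delta$. \eproof

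\subsection{Gluing}

Suppose that $H$ is a union of subcubes of dimension at least 2, called {\em blocks}. Call an edge {\em shared} if it lies in two blocks. We assume the following.
\begin{enumerate}
\item[(a)] Each edge lies in one or two blocks, and each subcube of $H$ of dimension at least 2 lies in exactly one.
\item[(b)] At each vertex, the number of blocks is one more than the number of shared edges.
\item[(c)] The shared edges in any one block form a forest.
\end{enumerate}
Let $Y\subset\prod_B\CT(B)$ consist of the families $(w_B)$ such that each shared edge is a tile in at least one of its two blocks.

\begin{lemma}\label{glue}
$Y$ is homeomorphic to an open and closed subset of $\CT(H)$.
\end{lemma}
\proof Given $(w_B)\in Y$, collect all the tiles of all the $w_B$ and delete one copy of each shared edge. By (b) the result is a tiling $w$ of $H$. Its edge weights are $\sum_Bw_B$ minus the indicator function of the shared edges, so the map is continuous.

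On the unshared edges of $B$ we have $w_B=w$. Two candidates for $w_B$ therefore differ by a function on a forest whose sum at each vertex is zero. Removing leaves one at a time shows that this function vanishes. So the map is injective, and as $Y$ is compact it is a homeomorphism onto a closed set.

To prove that the image is open, note first that any tile $C$ of $w$ lying in a block $B$ is a tile of $w_B$. This is clear if $C$ lies in just one block. Otherwise $C$ is a shared edge, and since a copy survived the deletion, both blocks had it as a tile.

Now let $w'$ be close to $w$. Its one-dimensional tiles are tiles of $w$. Any other tile $C'$ of $w'$ lies in a unique block $B$ and is a union of tiles of $w$, hence of $w_B$. Replace those tiles in $w_B$ by $C'$, and do this for every $C'$ to obtain a family $(w'_B)$. A shared edge which is not a tile of $w$ is left untouched in the block where it was a tile. A shared edge which is a tile of $w$ was a tile in both blocks and is removed from at most one. Thus $(w'_B)\in Y$, and its image is $w'$. \eproof

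\subsection{Freezing}

We call a subgraph $\Gamma$ of a hypercube {\em closed} if every square with two opposite edges in $\Gamma$ lies entirely in $\Gamma$. We call it {\em frozen} if it contains no two opposite edges of any square. Induced subgraphs and frozen subgraphs are closed.

\begin{lemma}\label{closed}
If $\Gamma\subset Q_n$ is closed, then the tilings whose tiles have all their edges in $\Gamma$ form an open and closed subset of $\CM_{n,N}$. If an edge of $\Gamma$ lies in no square of $\Gamma$, its multiplicity as a tile is locally constant on this subset.
\end{lemma}
\proof The subset is defined by the vanishing of certain coordinates of the points of the $\xi_g$, so it is closed. Let $\xi$ belong to it, and let $(C,\lambda)$ be a tile of a nearby tiling. Choose $i$ with $\lambda_i\ge1/n$. Through each vertex of $C$ there is a tile of $\xi$ with weight close to $\lambda$, which therefore includes direction $i$. So all edges of $C$ of direction $i$ lie in $\Gamma$. Every other edge of $C$ lies in a square with two of these, and so belongs to $\Gamma$ as well. This proves openness.

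If $\{g,g+x_i\}$ lies in no square of $\Gamma$, then it lies in no larger tile. Its multiplicity is then $\sum_{\lambda\in\xi_g}\lambda_i$, a continuous function with integer values. \eproof

Frozen perfect matchings first appear in $Q_4$, where they are the isolated tilings of \cite{KS}. We need them explicitly. Label the four directions by the field $\F_4=\{0,1,\omega,\omega^2\}$, put $\eta(g)=\sum_ig_i\,i\in\F_4$, and write $|g|\in\{0,1\}$ for the parity of $g$. For $b\in\F_4$ define $M_b$ by joining
\begin{equation}\label{Mb}
\mbox{each even $g$ to $g+x_i$, where $i=\omega\eta(g)+b$.}
\end{equation}
At the odd end $\eta$ takes the value $\omega^2\eta(g)+b$, which determines $i$ and hence $g$. So $M_b$ is a perfect matching, and the four $M_b$ are clearly disjoint. Two opposite edges of direction $i$ have even ends differing by $x_i+x_j$ with $j\ne i$. These ends have different values of $\eta$, so they cannot both satisfy (\ref{Mb}). Thus $M_b$ is frozen.

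\begin{propos}\label{conn}
For every $N\ge1$, the space $\CM_{n,N}$ is connected if and only if $n\le3$.
\end{propos}
\proof For $n\le3$ the space $\CM_{n,1}$ is contractible by Section~3.1. Each component of $\CM_{n,N}$ contains a tiling by edges. This is a regular bipartite multigraph and hence a sum of $N$ perfect matchings. So each component meets the image of the connected space $(\CM_{n,1})^N$ under direct sum.

For $n\ge4$, place $M_{|h|}$ in each layer $Q_4\times\{h\}$ of $Q_4\times Q_{n-4}$. Adjacent layers carry disjoint matchings, so the result is frozen. Taken with multiplicity $N$ it is an isolated point by Lemma~\ref{closed}, and it is not the only point. \eproof

\begin{lemma}\label{pair}
For each $l\ge8$ there are edge-disjoint frozen spanning subgraphs $\Gamma_0,\Gamma_1$ of $Q_l$, both regular of degree $\lfloor l/4\rfloor$, and distinct vertices $z_0,z_1$ at distance $3$ from $0$, such that $\Gamma_p-\{0,z_c\}$ has a perfect matching for all $p,c\in\{0,1\}$.
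\end{lemma}
\proof We start with $Q_8=Q_4\times Q_4$. Put $\phi(g)=\omega^2|g|+g_0\in\F_4$, which takes different values at adjacent vertices. Let $\Gamma_p$ consist of $M_{\phi(h)+p}$ in each $Q_4\times\{h\}$ and of $M_{\phi(g)+p}$ in each $\{g\}\times Q_4$. These two graphs are 2-regular and edge-disjoint. Two opposite edges of a square lie either in one such copy of $Q_4$ or in two adjacent ones, so both graphs are frozen.

We have $\phi(0)=0$, $\phi(x_0)=\omega$ and $\phi(x_1)=\phi(x_\omega)=\omega^2$. By (\ref{Mb}), $\Gamma_0$ and $\Gamma_1$ contain respectively the paths
\begin{align*}
&(0,0),\ (x_0,0),\ (x_0,x_\omega),\ (x_0+x_1,x_\omega)&&\mbox{with steps in } M_0,M_\omega,M_{\omega^2},\\
&(0,0),\ (x_1,0),\ (x_1,x_\omega),\ (x_0+x_1,x_\omega)&&\mbox{with steps in } M_1,M_\omega,M_\omega .
\end{align*}
Let $z_0=(x_0+x_1,x_\omega)$ and $z_1=(x_\omega,x_0+x_1)$. The construction is symmetric in the two factors, so both $z_c$ lie on the cycle of $\Gamma_p$ through $0$. Deleting two vertices of opposite parity from an even cycle leaves paths with even numbers of vertices. This gives the perfect matchings.

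To pass from $Q_l$ to $Q_l\times Q_1$ or $Q_l\times Q_4$, put $\Gamma_{p+|h|}$ in the layer $Q_l\times\{h\}$. In the second case also put $M_{p+|g|}$ in each $\{g\}\times Q_4$, which raises the degree by one. The new graphs are frozen and edge-disjoint for the same reason as before. The required matchings exist layer by layer. Using the second step as often as possible gives every $l\ge8$. \eproof

\begin{propos}\label{freeze}
Let $H\subset Q_k$ be an induced subgraph with $|H|$ vertices and with $\CT(H)$ nonempty. For all $N\ge1$ and $l\ge8$, the space $\CM_{k+l,N}$ has an open and closed subset homeomorphic to $\CT(H)$. More precisely, with $d=\lfloor l/4\rfloor$ it has at least
\[ \Big(\frac{d}{{\rm e}N}\Big)^{N2^{l-1}(2^k-|H|)}\]
pairwise disjoint such subsets.
\end{propos}
\proof Breaking up the tiles of any tiling gives a perfect matching $M$ of $H$. For an edge $\eps=\{g,g+x_i\}$ let $c(\eps)$ be the parity of $\sum_{j\ne i}g_j$. Opposite edges of a square have different values of $c$. Let $\Gamma\subset Q_k\times Q_l$ be the union of
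\[ H\times\{0\},\qquad \eps\times\{z_{c(\eps)}\}\ \ (\eps\in M),\qquad \{g\}\times\Gamma_{|g|}\ \ (g\in Q_k).\]
We call the first two kinds of edge horizontal and the third vertical.

No two vertical edges are opposite in a square, since the $\Gamma_p$ are frozen and edge-disjoint. The vertices $0,z_0,z_1$ are pairwise non-adjacent, so opposite horizontal edges must lie in the same layer. By the choice of $c$ this layer can only be $0$. As $H$ is induced, $\Gamma$ is closed, and all its squares lie in $H\times\{0\}$.

We now prescribe multiplicities for the edges of $\Gamma$ outside $H\times\{0\}$. Each $\eps\times\{z_{c(\eps)}\}$ is taken once. If $g$ is an end of $\eps\in M$, then in the fibre over $g$ we take a perfect matching of $\Gamma_{|g|}-\{0,z_{c(\eps)}\}$ and $N-1$ perfect matchings of $\Gamma_{|g|}$. Over each $g\notin H$ we take $N$ perfect matchings of $\Gamma_{|g|}$. These edges cover the vertices of $H\times\{0\}$ exactly $N-1$ times and all other vertices $N$ times.

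By Lemma~\ref{closed}, the tilings in $\Gamma$ with these multiplicities form an open and closed set. Their remaining tiles form an arbitrary one-fold tiling of $H\times\{0\}$. So adding the prescribed edges is a continuous bijection from $\CT(H)$ onto this set, hence a homeomorphism.

Different multiplicities give disjoint sets. By the theorem of Egorychev and Falikman \cite{Ego,Fal}, a $d$-regular bipartite graph with $b$ vertices on each side has at least $d^bb!/b^b\ge(d/{\rm e})^b$ perfect matchings. A given sum of $N$ perfect matchings arises from at most $(N!)^b\le N^{Nb}$ ordered choices. Apply this with $b=2^{l-1}$ over each $g\notin H$. \eproof

\section{Networks of squares and cubes}

It remains to find a small region $H$ for which $\CT(H)$ has a component of prescribed homotopy type. We shall use the following consequence of Smale's mapping theorem \cite{Sma} and Whitehead's theorem:
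\begin{quote}
$(*)$\quad A continuous surjection between compact polyhedra, all of whose fibres are contractible polyhedra, is a homotopy equivalence.
\end{quote}
We only apply it to coordinate projections of finite unions of convex polytopes, so only surjectivity and contractibility need checking.

\subsection{Complexes and clauses}

Consider variables with values in $[0,1]$. A {\em literal} is a statement `$y=0$' or `$y=1$'. A {\em clause} is a disjunction of three literals, or of two literals in different variables. We call a system of clauses {\em sparse} if each variable occurs between one and three times, and at most twice with each of the values $0,1$.

\begin{lemma}\label{clauses}
Let $K$ be a nonempty simplicial complex with at most $s$ simplices, where $s\ge4$. There is a sparse system with $O(s\log s)$ variables and clauses whose solution space $Z$ is homotopy equivalent to $K$.
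\end{lemma}
\proof Number the vertices $1,\dots,m-1$. Radial projection identifies $K$ with the set $\hat K$ of $y\in[0,1]^m$ which satisfy
\begin{equation}\label{formula}
\Big(\bigvee_{i=1}^m\,(y_i=1)\Big)\wedge\Big(\bigvee_{\sigma\in K}\ \bigwedge_{i\notin\sigma}(y_i=0)\Big).
\end{equation}
The spare index $m$ ensures that no conjunction is empty.

Starting from the $2m$ literals as inputs, (\ref{formula}) can be evaluated by $O(s\log s)$ binary AND and OR gates. Indeed, $O(m\log m)$ gates compute $\bigwedge_{i\in I}(y_i=0)$ for all intervals $I$ whose length is a power of 2. Every interval is a union of two of these. The complement of $\sigma$ is a union of at most $|\sigma|+1$ intervals, and $|\sigma|\le\log_2(s+1)$.

We also allow COPY gates, which have one input. Append two of them, $o$ and $o'$, both copying the output. Then insert more, so that each input literal and each AND or OR gate is used at most once, and each COPY gate at most twice. The size is still $O(s\log s)$.

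Give each gate $c$ a new variable $y_c$. Write $[c]$ for the literal $y_c=1$ if $c$ is a gate, and for $c$ itself if it is an input literal. We impose the clauses
\begin{align*}
&(y_c=0)\vee[c'] &&\mbox{if $c$ copies $c'$},\\
&(y_c=0)\vee[c'],\quad (y_c=0)\vee[c''] &&\mbox{if $c=c'\wedge c''$},\\
&(y_c=0)\vee[c']\vee[c''] &&\mbox{if $c=c'\vee c''$},
\end{align*}
and finally $[o]\vee[o']$. This system is sparse.

Fix $y_1,\dots,y_m$, so that each gate evaluates to true or false. By induction through the circuit, the clauses force $y_c=0$ for every false gate. The last clause then shows that $Z$ projects into $\hat K$. Over a point of $\hat K$, setting $y_c=1$ for the true gates and $y_c=0$ for the others gives a solution.

The fibre contracts to this solution. List the true gates so that each follows its inputs, and raise their variables linearly to 1 in turn. When $y_c$ is raised, the literals of the true inputs of $c$ already hold, so the clauses of $c$ remain satisfied. Other clauses involve $y_c$ only through the literal $y_c=1$, and are not spoiled. Now apply $(*)$. \eproof

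\subsection{Routing}

\begin{lemma}\label{route}
Let $\Lambda$ be a multigraph without loops, with $q\ge4$ nodes, all of degree between $1$ and $3$. There are a subdivision $\Lambda'$, in which each edge becomes a path of length at least $40$, and a graph homomorphism $f:\Lambda'\to Q_k$ with $k\le\log_2q+O(\log\log q)$, such that for all vertices $u,v$ of $\Lambda'$
\begin{equation}\label{apart}
\dist(f(u),f(v))\ge\min(\dist(u,v),10).
\end{equation}
\end{lemma}
\proof Each edge meets at most four others, so the edges can be split into five {\em classes}, each a matching. Orient the edges arbitrarily. Put $r=\lceil\log_2q\rceil$ and give each node $\nu$ an independent uniformly random {\em address} $a_\nu\in Q_r$. For an edge $\eps$ from $\mu$ to $\nu$ let $\rho_\eps$ be the geodesic from $a_\mu$ to $a_\nu$ which corrects the coordinates from left to right.

For $0\le j\le r$, the point of $\rho_\eps$ made of the first $j$ coordinates of $a_\nu$ and the last $r-j$ of $a_\mu$ is uniformly distributed. Within one class these points are independent. The probability that $r+5$ of them equal a given vertex is at most $\binom{q}{r+5}2^{-r(r+5)}\le1/(r+5)!$. There are $5(r+1)2^r<(r+5)!$ choices of class, $j$ and vertex. We can therefore fix the addresses so that every vertex of $Q_r$ lies on $O(r^2)$ of the paths.

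Each path now comes within distance 10 of only $O(r^{13})$ others. The same is true of the addresses, since each is the end of a path. By greedy colouring we can give each edge a {\em colour} and each node a {\em label}, both strings of $O(\log r)$ bits, with the following properties. Distinct edges whose paths come within distance 10 have different colours. Distinct nodes whose addresses are within distance 10 have different labels.

By a {\em long bit} we mean a group of ten coordinates. It is off when all are 0 and on when all are 1, and it is switched one coordinate at a time. Our cube $Q_k$ has the $r$ address coordinates, a label register and a colour register made of long bits, a long bit for each class, and one final long bit. Thus $k=r+O(\log r)$.

Send each node to the point with its address and label and with everything else off. For each edge $\eps$ at that node, draw a {\em stalk} from this point: first switch on the bit of the class of $\eps$, then write the colour of $\eps$, then switch on the final bit. A stalk has length at least 20. The far ends of the two stalks of $\eps$ differ only in address and label. Join them by a {\em bridge}, which follows $\rho_\eps$ and then changes the label along a geodesic. This defines $\Lambda'$ and $f$.

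It remains to check (\ref{apart}).
\begin{itemize}
\item Stalks at different nodes are at distance at least 10, because of their addresses or their labels.
\item Different bridges are at distance at least 10, because of their addresses or their colours.
\item Points at distances $i,j$ from one node, along different stalks, differ in at least $\min(i,10)+\min(j,10)$ coordinates of the class bits.
\item A point on a stalk of $\eps$ either has its final bit off, or has the full colour of $\eps$ and an address on $\rho_\eps$. In both cases it is at distance at least 10 from the bridge of any other edge.
\item A bridge together with either of its own stalks is a geodesic.
\end{itemize}
These cases cover all pairs of vertices. \eproof

\subsection{From clauses to tilings}

\begin{propos}\label{network}
Let $K$ be a connected simplicial complex with at most $s$ simplices, where $s\ge4$. There is an induced subgraph $H$ of a hypercube of dimension $\log_2s+O(\log\log s)$ such that a component of $\CT(H)$ is homotopy equivalent to $K$.
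\end{propos}
\proof Take the system of Lemma~\ref{clauses}. Let $\Lambda$ have a node for each variable and one for each clause of length three. Join each such clause to the variables of its three literals, and represent each clause of length two by an edge between its variables. Apply Lemma~\ref{route}, with $q=O(s\log s)$. On each subdivided edge mark a vertex at distance at least 20 from both ends. We work in $Q_3\times Q_k$.

{\em The blocks.} To a clause node $\nu$ we assign the cube $Q_3\times\{f(\nu)\}$, with $P_1,P_2,P_3$ as {\em ports} for its three edges. To a variable node $\nu$ we assign a square face of $Q_3\times\{f(\nu)\}$, and identify the variable with the point of $\CT(Q_2)=[0,1]$. As the port for an occurrence of the variable we choose an edge of this square which is a tile exactly when the literal holds. By sparseness, different occurrences can be given different ports.

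For each edge of $\Lambda$ we form a path $v_0,\dots,v_{L+1}$ whose first and last edges are its two ports. From $v_1$ to $v_L$ it follows $f$ in the factor $Q_k$. The $Q_3$ coordinate stays fixed, except over the marked vertex, where it is changed along a geodesic to the value required at $v_L$. For $1\le j\le L$ put $v_j'=v_{j-1}+v_j+v_{j+1}$ and let $S_j$ be the square with vertices $v_{j-1},v_j,v_{j+1},v'_j$. We call $S_1,\dots,S_L$ a {\em wire}. Let $H$ be the abstract graph made of the node blocks and the wire squares, glued along the edges $v_jv_{j+1}$.

{\em $H$ is an induced subgraph.} Call the vertices of the node blocks and the $v_j$ {\em central}. Each lies over a vertex of $\Lambda'$, and every vertex of $H$ is central or adjacent to a central one. Suppose two vertices of $H$ have equal or adjacent images in $Q_3\times Q_k$. By (\ref{apart}), the corresponding vertices $u,u'$ of $\Lambda'$ are at distance at most 3. Our two vertices therefore belong to blocks whose central vertices all lie over the ball $U$ of radius 5 about $u$.

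This ball is a tree, and $f$ embeds it isometrically. Any two of its edges lie on a common geodesic, so they have different directions. Also $U$ contains at most one vertex which is a node or is marked. Hence the blocks over $U$ can be built up from a single one, the node block if there is one, by repeatedly translating an existing edge in a direction not used before. Each such step adds two vertices which differ from all earlier ones in the new coordinate. They are adjacent only to each other and to the respective ends of the translated edge. By induction these blocks form an embedded induced subgraph. So our two vertices are equal or adjacent in $H$ itself, as required.

{\em The gluing hypotheses.} The shared edges are the $v_jv_{j+1}$, each lying in exactly two blocks. A vertex $v'_j$ has degree 2, so the only subcube of dimension at least 2 through it is $S_j$. Deleting all the $v'_j$ leaves the node blocks joined by long paths, whose edges lie in no square. This proves (a).

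For (b), a vertex $v'_j$ lies in one block and no shared edge. A vertex $v_j$ with $2\le j\le L-1$ lies in three blocks and two shared edges. At a vertex of a node block, each wire contributes equally many squares and shared edges. For (c), a square has at most three shared edges and a cube has three disjoint ones. So the space $Y$ of Lemma~\ref{glue} is open and closed in $\CT(H)$.

{\em The homotopy type.} Let $t_j\in[0,1]$ be the weight of $v_jv_{j+1}$ in the tiling of $S_j$, so that $v_{j-1}v_j$ has weight $1-t_j$. The conditions defining $Y$ along a wire are
\begin{gather*}
t_1=0\ \mbox{ or the first port is a tile of its node block},\\
t_j=1\ \mbox{ or }\ t_{j+1}=0\qquad(1\le j<L),\\
t_L=1\ \mbox{ or the second port is a tile of its node block}.
\end{gather*}
The middle conditions define the arc of points $(1,\dots,1,t,0,\dots,0)$. The whole arc is allowed if both ports are tiles, one endpoint if exactly one is, and nothing if neither is. By $(*)$, forgetting the wires is a homotopy equivalence from $Y$ onto the space $Y'$ of tilings of the node blocks in which each wire has a tile at one end at least.

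Next forget the cubes and keep only the variables. The clauses of length two hold on $Y'$. For a clause of length three, the condition is that the ports of the cube which correspond to failing literals be tiles. By Lemma~\ref{cube} this is possible exactly when the clause holds, and the choices then form a contractible space. So $Y'$ maps onto $Z$ with contractible fibres. Hence $Y\simeq Y'\simeq Z\simeq K$. In particular $Y$ is connected, and so it is a component of $\CT(H)$. \eproof

\section{Moduli of vacua}

We can now combine the region of Section~4 with the frozen background of Section~3. In the following statement $K$ denotes a finite connected simplicial complex, and we say that $K$ {\em occurs} in $\CM_{n,N}$ if it is homotopy equivalent to a connected component.

\begin{theorem}\label{main}
There is an absolute constant $\kappa$ such that the following hold for every $N\ge1$.
\begin{enumerate}
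\item[(i)] If $K$ has at most $s$ simplices, $s\ge4$, then $K$ occurs in $\CM_{n,N}$ for all
\[ n\ge\log_2s+\kappa\log_2\log_2s .\]
\item[(ii)] For all large $s$, some $K$ with at most $s$ simplices occurs in no $\CM_{n,N}$ with
\[ n\le\log_2s-\log_2\log_2s .\]
\item[(iii)] For fixed $K$ and all large $n$, the number of components of $\CM_{n,N}$ homotopy equivalent to $K$ is at least $(n/25N)^{N2^{n-1}}$. The total number of components is at most $n^{N2^{n-1}}$.
\end{enumerate}
\end{theorem}
\proof Take $H$ from Proposition~\ref{network}. For $n$ as in (i) we may regard it as an induced subgraph of $Q_{n-8}$. Proposition~\ref{freeze} with $l=8$ then shows that every component of $\CT(H)$ is homeomorphic to a component of $\CM_{n,N}$.

For (ii), let $1\le a<2^j$ have binary digits $a_0,\dots,a_{j-1}$. The presentation
\[ \big\langle\, g_0,\dots,g_{j-1}\ \big|\ g_{i+1}=g_i^2\ \ (0\le i<j-1),\quad g_0^{a_0}\cdots g_{j-1}^{a_{j-1}}=1\,\big\rangle\]
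defines the cyclic group of order $a$. Its relations have total length $O(j)$, so its presentation complex can be triangulated with $O(j)$ simplices. For some absolute $\delta>0$ and all large $s$ there are thus at least $2^{\delta s}$ homotopy types with at most $s$ simplices. On the other hand, put $n_0=\lfloor\log_2s-\log_2\log_2s\rfloor$. By (\ref{upper}) the spaces $\CM_{n,N}$ with $n\le n_0$ have altogether at most
\[ n_0\cdot n_0^{N2^{n_0-1}}=2^{O(Ns\log\log s/\log s)}\]
components. This is less than $2^{\delta s}$ for large $s$.

For (iii), fix $H$ and apply Proposition~\ref{freeze} with $k=\lfloor n/2\rfloor$ and $l=n-k$. For large $n$ we have $d/{\rm e}\ge n/22$, so we obtain at least
\[ \Big(\frac n{22N}\Big)^{N2^{n-1}(1-2^{-k}|H|)}\]
components homotopy equivalent to $K$. This exceeds the stated bound, because $2^{-k}|H|\log n\to0$. The upper bound is (\ref{upper}). \eproof

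Thus the least dimension at which all connected complexes with at most $s$ simplices occur is $\log_2s+O(\log\log s)$, for any fixed $N$. Every finitely presented group is the fundamental group of a family of $U(1)$ vacua. Every finite sequence of finitely generated Abelian groups appears as the homology $H_1,H_2,\dots$ of such a family. By Section~2.2 these statements apply both to the Yang-Mills action on the lattice and to the Higgs potential of the spectral action.

\section{Concluding remarks}

The expectation of \cite{MS} that $\Z_2\times\Z_2$ is typical is borne out for the differential algebra, which is quadratic for all $n$ and has the simple cohomology of Proposition~\ref{calc}. It does not extend to the vacua. The solutions with constant components form a simplex which generalises the quarter circle, but for large $n$ this simplex lies in just one of $(\Theta(n))^{2^{n-1}}$ components of $\CM_{n,1}$.

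The three-dimensional tiles are what allow arbitrary higher homotopy groups. With only edges and squares as tiles one would obtain a state complex in the sense of \cite{AG}, whose components are aspherical. The triangle of constant solutions on $Q_3$ is what makes the whole space $\CT(Q_3)$ contractible in Lemma~\ref{cube}. All the tiles in our construction have dimension at most three.

Finally, Theorem~\ref{main} concerns homotopy types, and we have not determined which polyhedra occur up to homeomorphism. The second-order term in the least dimension also remains open, as does the first $n$ for which $\CM_{n,1}$ has a component that is not contractible.

\end{document}
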